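\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\VTC{{\mathrm{VTC}^0}}
\def\VNC{{\mathrm{VNC}^1}}
\def\VL{{\mathrm{VL}}}
\def\Vzero{{\mathrm V^0}}
\def\PV{{\mathrm{PV}_1}}
\def\TC{{\mathsf{TC}^0}}
\def\AC{{\mathsf{AC}^0}}
\def\NP{{\mathsf{NP}}}
\def\F{{\mathbb F}}
\def\E{\mathop{\mathbb E}\nolimits}
\def\cV{{\mathcal V}}
\def\cT{{\mathcal T}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}

\begin{document}

\title{\textbf{A $\TC$-Constructive Proof of the PCP and\\ Unique Games Theorems}}
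\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the PCP theorem and the Unique Games Theorem in $\VTC$, the theory of bounded arithmetic for reasoning with constant-depth threshold circuits. The same theory proves H{\aa}stad's optimal hardness of parity equations and Raghavendra's optimal hardness of every constraint satisfaction problem. In particular, all of these results have logspace-constructive proofs. The PCP theorem was previously known to be provable with polynomial-time reasoning (Pich~\cite{Pic15}). We know of no earlier formalization of the other results in bounded arithmetic.

Our main tools are two transfer theorems. They show that, for two broad kinds of reductions, a soundness analysis that is \emph{true} yields a soundness theorem that is \emph{provable} in~$\VTC$, whatever mathematics went into the analysis. We also show that the base theory $\Vzero$ cannot define the required reductions.
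\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The PCP theorem~\cite{AS98,ALMSS98} says that it is $\NP$-hard to distinguish satisfiable systems of constraints from systems in which a constant fraction of the constraints must fail. Raz's parallel repetition theorem~\cite{Raz98} and H{\aa}stad's Fourier analysis~\cite{Has01} led from there to sharp thresholds of approximation. Raghavendra~\cite{Rag08} showed that Khot's Unique Games Conjecture~\cite{Kho02} determines the threshold of every constraint satisfaction problem. The conjecture was recently proved by OpenAI~\cite{Ope26}, building on the expansion theorem of Khot, Minzer and Safra~\cite{KMS23}.

We show that all of these hardness results can be proved with concepts no more complex than counting.

\paragraph{Complexity theory in weak arithmetic.}
Cook and Nguyen~\cite{CN10} develop a chain of theories
\[
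\Vzero\subsetneq\VTC\subseteq\VNC\subseteq\VL\subseteq\mathrm{VP}
\]
that reason with concepts from $\AC$, $\TC$, $\mathsf{NC}^1$, logspace and polynomial time, respectively. A basic question is how far down this chain the major theorems of complexity theory can be proved. Buss, Kabanets, Kolokolova and Kouck\'y~\cite{BKKK20} constructed expanders in~$\VNC$. Buss, Dhayal, Kabanets, Kolokolova and Mouli~\cite{BDKKM25} used them to prove Reingold's theorem $\mathsf{SL}=\mathsf L$ in~$\VL$. Dinur's proof of the PCP theorem~\cite{Din07} is a close relative of Reingold's proof, and Pich~\cite{Pic15} formalized it in the polynomial-time theory~$\PV$. It is natural to ask whether logspace reasoning suffices for the PCP theorem too, and whether feasible reasoning of any kind reaches the optimal hardness results.

\paragraph{The difficulty of formalizing hardness of approximation.}
There are two obstacles. The first is iteration. Dinur's proof has logarithmically many rounds, each applied to the output of the previous one, whereas $\VTC$ can in general compose only constantly many constructions.

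The second is the mathematics behind the optimal results, which includes information theory, hypercontractivity and the invariance principle. The usual way to formalize a theorem is to replace each such tool by a constructive substitute, as \cite{BDKKM25} do for eigenvalues. For the Unique Games Theorem and its consequences this would be a very long undertaking.

\paragraph{Our main result.}
A hardness theorem is expressed by three functions: a reduction, an encoder of satisfying assignments, and a decoder that recovers a satisfying assignment from any good solution of the reduced instance.

\begin{theorem}[Main theorem, informal]
For every fixed choice of the error parameters, $\VTC$ proves the PCP theorem, H{\aa}stad's theorem on parity equations, the Unique Games Theorem, and Raghavendra's hardness theorem for each constraint satisfaction problem. The reductions, encoders and decoders are uniform $\TC$ functions.
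\end{theorem}

The precise statement is Theorem~\ref{thm:main}. Among the five theories above, $\VTC$ is the weakest for which it holds (Theorem~\ref{thm:lower}). There is also a consequence for propositional proofs. On the unique games that the reduction produces from unsatisfiable formulas, it is as hard for Frege systems to prove that the value is below $1-\varepsilon$ as to prove that it is at most~$\delta$ (Corollary~\ref{cor:frege}).

\paragraph{Our techniques.}
For the PCP theorem we take the algebraic route, with four compositions. We arrange the low-degree test and the repetition step so that every decoding is a plurality vote or a best response, and every estimate is a first or second moment over polynomially many outcomes.

For the optimal results we leave the deep mathematics outside the theory. The rational numbers of a model of $\VTC$ form an ordered field. Hence $\VTC$ proves every true universal statement about polynomial inequalities in a \emph{fixed} number of real variables. The soundness of a reduction is not such a statement, since it concerns instances of every size. Our transfer theorems reduce it to one.

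The first transfer theorem (Theorem~\ref{thm:gadget}) covers the usual long code reductions. Given a solution of the reduced instance, we merge the vertices of the source game that look alike under this solution. The merged game has bounded size, and the soundness of the reduction applies to it as a black box.

The second (Theorem~\ref{thm:product}) covers reductions that act on $k$-tuples of parity equations. A solution induces a joint distribution of the $k$ right-hand sides and the locally visible labels. Either this distribution is nearly \emph{no-signaling}, or it yields an assignment that satisfies noticeably more than half of the equations. It therefore suffices to bound the value of one finite linear program. We show that a version of the test of~\cite{Ope26} is sound in this stronger, no-signaling sense (Theorem~\ref{thm:box}).

\paragraph{Related work.}
The closest earlier result is Pich's~\cite{Pic15}. The hardness theorems themselves are due to the authors named above; our contribution is their provability and the transfer method. We rely on Je\v r\'abek's formalization of iterated multiplication~\cite{Jer22}.

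Our PCP is assembled from known parts. These are the arithmetization of~\cite{BFLS91,BS08}, the self-correction arguments of~\cite{BLR93,RS96}, the long code~\cite{BGS98}, and composition with assignment testers~\cite{BGHSV06,DR06}. The conditioning used in the low-degree test comes from~\cite{IKW12,BDN17}. For another recent algebraic proof, see~\cite{ABSSW26}. Our repeated game is a variant of that of Feige and Kilian~\cite{FK00}, analyzed by the potential argument familiar from correlation rounding~\cite{BRS11}.

The test in Section~\ref{sec:ug}, and the outline of its analysis, are taken from~\cite{Ope26}, which in turn uses ideas of~\cite{KS13,KMS17,BKS19}. We iterate the noise in order to avoid a final parallel repetition, and we carry out the analysis for no-signaling distributions. The pseudorandomness of hard linear systems has been used in gadget reductions before, for example in~\cite{Ni26}. Finite descriptions of reductions between approximation problems are studied in~\cite{BBKVZ24}.

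\paragraph{Remainder of the paper.}
Section~\ref{sec:prelim} defines the two kinds of reductions. Section~\ref{sec:tests} presents and analyzes the particular ones we need. These two sections are ordinary mathematics, and the soundness proofs in them are never formalized. Section~\ref{sec:formal} introduces $\VTC$ and proves the transfer theorems and the main theorem. Two lemmas used there are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:lower} treats~$\Vzero$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraints and games}

Let $\Lambda$ be a finite set of relations on a finite alphabet. A \emph{$\Lambda$-instance} $I$ is a list of constraints with nonnegative rational weights summing to~$1$. Each constraint applies a relation of $\Lambda$ to a tuple of variables. We write $\val(I,A)$ for the weight satisfied by an assignment~$A$, and $\val(I)$ for its maximum. The relative Hamming distance is denoted by $\dist$.

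A \emph{projection game} has left vertices with labels in~$\Sigma$, right vertices with labels in~$\Delta$, and weighted edges $(u,v,\pi)$, where $\pi\colon\Sigma\to\Delta$. The edge is satisfied if $\pi$ maps the label of the left vertex $u$ to the label of the right vertex~$v$. In a \emph{unique game}, every $\pi$ is a bijection.

A \emph{parity system} is a weighted list of equations $e$ of the form $x_{e,1}+x_{e,2}+x_{e,3}=b_e$ over~$\F_2$. We require the three positions to use three disjoint sets of variables.

\subsection{Gadgets}

Fix a set $\Pi$ of maps $\Sigma\to\Delta$, and consider games whose maps all lie in~$\Pi$. Let $D$ be a finite alphabet.

\begin{definition}[Gadget]
A \emph{gadget} $T$ consists of an integer $r\ge1$, a finite set~$\Omega$, and for each $\vec\pi\in\Pi^r$ an instance $T_{\vec\pi}$ over $D$ with variable set $\{0,\dots,r\}\times\Omega$.

For a game $G$, the instance $T(G)$ has a variable $(x,\omega)$ for every vertex $x$ and every $\omega\in\Omega$. To sample a constraint, choose a right vertex $v$ according to its weight, then $r$ independent edges $(u_j,v,\pi_j)$ at~$v$, and then a constraint of~$T_{\vec\pi}$. In this constraint, read $(0,\omega)$ as $(v,\omega)$ and $(j,\omega)$ as $(u_j,\omega)$.
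\end{definition}

The gadget has \emph{completeness} $c$ if the labels can be encoded by tables in $D^\Omega$ so that the tables of $b,a_1,\dots,a_r$ have value at least $c$ in $T_{\vec\pi}$ whenever $\pi_j(a_j)=b$ for all~$j$. It has \emph{soundness} $(s,\delta)$ if $\val(T(G))>s$ implies $\val(G)\ge\delta$ for every game~$G$.

\subsection{Product tests and boxes}

A \emph{pattern} is a word $\tau\in\{0,1,2,3,*\}^k$. Let $\vec e=(e_1,\dots,e_k)$ be a tuple of parity equations. The \emph{view} $\vec e\,|\tau$ is the tuple whose $i$-th entry is blank if $\tau_i=0$, is the variable $x_{e_i,\tau_i}$ if $\tau_i\in\{1,2,3\}$, and is the equation $e_i$ if $\tau_i=*$.

\begin{definition}[Product test]
A \emph{product test} $\cT$ consists of a finite set $\Gamma$ of \emph{slots}, a pattern $\tau(\gamma)$ for each slot~$\gamma$, and for each $b\in\F_2^k$ an instance $\cT_b$ over $D$ with variable set~$\Gamma$.

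For a parity system $L$, a constraint of $\cT(L)$ is sampled as follows. Choose independent equations $e_1,\dots,e_k$ of~$L$, with right-hand sides $b\in\F_2^k$. Choose a constraint of~$\cT_b$, and replace each slot $\gamma$ in it by the variable $(\gamma,\vec e\,|\tau(\gamma))$.
\end{definition}

For $J\subseteq[k]$, let $\Gamma_J$ be the set of slots whose pattern has no $*$ at any position of~$J$.

\begin{definition}[Box]
A \emph{(no-signaling) box} for $\cT$ is a random pair $(b,a)\in\F_2^k\times D^\Gamma$ such that, for every~$i$, the law of $(b,a|_{\Gamma_{\{i\}}})$ is unchanged by flipping~$b_i$. Its \emph{value} is $\E\val(\cT_b,a)$.
\end{definition}

Flipping one bit at a time shows that every box has the following property, for every $J\subseteq[k]$:
\begin{equation}\label{eq:ns}
b_J\text{ is uniform and independent of the pair }(b_{[k]\setminus J},\,a|_{\Gamma_J}).
\end{equation}

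\section{Tests for optimal hardness}\label{sec:tests}

\subsection{Long code gadgets}

\begin{lemma}[\cite{Has01}]\label{lem:hastad}
For all rational $\eta,\theta\in(0,1/2)$ and all $\Sigma,\Delta$, there is a gadget with $r=1$ that maps projection games to parity systems, with completeness $1-\eta$ and soundness $(\frac12+\theta,\,16\eta\theta^2)$.
\end{lemma}

\begin{proof}
We recall the proof, since we need three disjoint sets of variables. A right vertex has a table $A$ indexed by~$\F_2^\Delta$. A left vertex has two tables $B,B'$ indexed by~$\F_2^\Sigma$. Choose uniform $f\in\F_2^\Delta$, $g\in\F_2^\Sigma$ and $b\in\F_2$, and choose $\nu\in\F_2^\Sigma$ with independent entries, each equal to $1$ with probability~$\eta$. The equation is
\[
A(f)+B(g)+B'(g+f\circ\pi+\nu+b\mathbf 1)=b.
\]
Encoding a label by evaluation at that label gives completeness $1-\eta$.

Regard the tables as $\pm1$-valued. Let $\pi_2(S)$ be the set of labels with an odd number of preimages in~$S$. An assignment of value greater than $\frac12+\theta$ satisfies
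\[
2\theta<\E\sum_{|S|\text{ odd}}\hat A(\pi_2(S))\hat B(S)\hat B'(S)(1-2\eta)^{|S|},
\]
where the expectation is over the edges. By Cauchy--Schwarz and the bound $(1-2\eta)^{2|S|}\le1/(4\eta|S|)$,
\[
16\eta\theta^2\le\E\sum_{|S|\text{ odd}}\hat A(\pi_2(S))^2\hat B(S)^2/|S|.
\]
Let each vertex choose a set with probability $\hat A(\cdot)^2$ or $\hat B(\cdot)^2$, and take a uniform element of it, if there is one, as its label. Since $\pi_2(S)\neq\emptyset$ when $|S|$ is odd, the expected value of this labeling is at least the right-hand side.
\end{proof}

The next lemma restates Raghavendra's reduction. Its analysis averages over the edges of the game and applies unchanged to weighted games. The weights of the gadget can be rounded to rationals at an arbitrarily small cost.

\begin{lemma}[\cite{Rag08}]\label{lem:rag}
Suppose some $\Lambda$-instance has optimum at most $s$, while its basic semidefinite relaxation has value at least~$c$. For every $\varepsilon>0$ there is $\delta>0$ such that, for every alphabet, some gadget maps unique games over that alphabet to $\Lambda$-instances with completeness $c-\varepsilon$ and soundness $(s+\varepsilon,\delta)$. Its parameter $r$ is the largest arity in~$\Lambda$.
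\end{lemma}

\subsection{A product test for unique games}\label{sec:ug}

In the rest of this section, vector spaces are finite-dimensional over~$\F_2$. We use two results on finite objects.

\begin{lemma}[Latent alphabet gadget, {\cite[Section~3]{Ope26}}]\label{lem:latent}
For every $p>0$ there is $r_*$ such that, for all sufficiently large~$\ell$, there are a space $\cV$ containing $K=\F_2^\ell$, a map $C\colon\cV\to K$, and a rational distribution $\mu$ on $\cV$ with these properties:
\begin{itemize}
\item[\rm(a)] $C(x+\kappa)=C(x)+\kappa$ for all $x\in\cV$ and $\kappa\in K$.
\item[\rm(b)] $\Pr[C(x+\xi)\ne C(x)]\le p$, for uniform $x\in\cV$ and independent $\xi\sim\mu$.
\item[\rm(c)] $\Pr_{\xi\sim\mu}[S\xi\ne0]\ge1/8$ for every linear map $S$ on $\cV$ with $\rank(S|_K)\ge r_*$.
\end{itemize}
\end{lemma}

An \emph{$r$-slice} of $\Hom(X,K)$ is a coset of $\Hom(X/Q,K')$, where $Q\le X$, $K'\le K$ and $\dim Q+\operatorname{codim}K'\le r$.

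\begin{lemma}[\cite{KMS23}, in the form of \cite{EKL22}]\label{lem:kms}
For every $\eta>0$ there are $r$ and $\alpha>0$ such that the following holds for all $X$ and~$K$. If a nonempty set $U\subseteq\Hom(X,K)$ has density at most $\alpha$ in every $r$-slice, then $\Pr[M+N\in U]\le\eta$, for uniform $M\in U$ and an independent uniform map $N$ of rank one.
\end{lemma}

\paragraph{Parameters.}
Fix $\varepsilon,\delta\in(0,1)$. Choose $t$ with $(7/8)^t\le\delta/2$. Take $r_*$ from Lemma~\ref{lem:latent} with $p=\varepsilon/(2t)$, and put $\eta_1=\delta2^{-r_*}/2$. Take $r$ and $\alpha$ from Lemma~\ref{lem:kms} with $\eta=\eta_1/4$. Fix $\ell$ and $\cV,K,C,\mu$ as in Lemma~\ref{lem:latent}, with $2^{1-\ell}\le\eta_1/4$ and $2^{r-\ell}\le\alpha/2$. The length $k\ge\ell$ is chosen last.

\paragraph{Slots.}
For $b\in\F_2^k$, let
\[
X_b=\bigl\{(z_0,(z_{i,j})_{i\in[k],j\in[3]}) : z_{i,1}+z_{i,2}+z_{i,3}=b_iz_0\text{ for all }i\bigr\}.
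\]
Its vectors with $z_0=1$ are called \emph{solutions}. For a pattern $\tau$, let $\pr_\tau$ keep the coordinate $z_0$ and the coordinates $z_{i,j}$ with $\tau_i\in\{j,*\}$. The image $X_{b,\tau}=\pr_\tau(X_b)$ depends only on $\tau$ and on the bits $b_i$ with $\tau_i=*$.

Let $N_i\le X_b$ be the plane of vectors supported on $z_{i,1},z_{i,2},z_{i,3}$. The kernel of $\pr_\tau$ is a direct sum of subspaces of the~$N_i$, and the five values of $\tau_i$ correspond to the five subspaces of~$N_i$. So for each $P\in\Hom(X_b,\cV)$ there is a unique $\tau$ such that $\ker P$ and $\ker\pr_\tau$ meet every $N_i$ in the same subspace. Write $P=\bar P\circ\pr_\tau$, and call $(\tau,\bar P)$ the \emph{key} of~$P$. If $P=P'\circ\pr_\sigma$, then the key of $P$ is determined by $\sigma$ and $P'$, and its pattern has a $*$ only where $\sigma$ does.

The group $K$ acts freely on the set of all keys by $\bar P\mapsto\bar P+\kappa z_0$. Choose one key from each orbit. The slots are two copies, left and right, of each chosen key, with the pattern of that key. The alphabet is~$K$. An assignment to either copy extends equivariantly to all keys. For each $b$ it therefore defines a function $F\colon\Hom(X_b,\cV)\to K$ with
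\begin{equation}\label{eq:fold}
F(P+\kappa z_0)=F(P)+\kappa\qquad(\kappa\in K).
\end{equation}

\paragraph{Constraints.}
The instance $\cT_b$ chooses, independently, a uniform $P\in\Hom(X_b,\cV)$, vectors $\xi_1,\dots,\xi_t\sim\mu$, and uniform functionals $l_1,\dots,l_t\in X_b^*$. It checks that
\begin{equation}\label{eq:test}
F_{\rm left}(P)=F_{\rm right}(P+\xi_1l_1+\dots+\xi_tl_t).
\end{equation}
This prescribes the difference between a left slot and a right slot. Hence $\cT(L)$ is a unique game for every parity system~$L$.

Suppose both functions equal $P\mapsto C(Pz)$ for a solution~$z$. The vector $Pz$ is uniform in~$\cV$, and it stays uniform as the terms $l_j(z)\xi_j$ are added. By Lemma~\ref{lem:latent}(b), the test then fails with probability at most $tp=\varepsilon/2$.

\subsection{Soundness against boxes}

\begin{theorem}\label{thm:box}
If $k$ is large enough, every box for the test~\eqref{eq:test} has value less than~$\delta$.
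\end{theorem}

\begin{proof}
Suppose $(b,a)$ is a box of value at least~$\delta$. Probabilities below include the randomness of the box. We use the constants
\[
\eta_2=\alpha2^{-r\ell}/2,\qquad\eta_3=\eta_12^{-r\ell}/4,\qquad\eta_4=\eta_2\eta_3/4,
\]
none of which depends on~$k$.

\medskip\noindent\emph{Passing to uniform noise.}
The characters of $\Hom(X_b,\cV)$ are $\chi_S(P)=(-1)^{\tr(SP)}$, for $S\in\Hom(\cV,X_b)$. Adding $\xi l$ to $P$ multiplies $\chi_S$ by $(-1)^{l(S\xi)}$, whose mean is $\lambda_S=\Pr[S\xi=0]\ge0$. For a function $F$, let $f_u$ be the indicator of $F=u$, and put $m_F(S)=\sum_{u\in K}\hat f_u(S)^2$. Then $\sum_Sm_F(S)=1$. By the inequality $xy\le(x^2+y^2)/2$, the acceptance probability of~\eqref{eq:test} is at most the average of $\sum_Sm_F(S)\lambda_S^t$ over $F=F_{\rm left}$ and $F=F_{\rm right}$. Fix a side whose function $F$ has $\E\sum_Sm_F(S)\lambda_S^t\ge\delta$.

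By Lemma~\ref{lem:latent}(c) and the choice of~$t$, the maps with $\rank(S|_K)<r_*$ carry expected mass at least $\delta/2$. So for uniform $\kappa\in K$ and $l\in X_b^*$,
\begin{equation}\label{eq:uniform}
\Pr[F(P)=F(P+\kappa l)]=\E\sum_Sm_F(S)\,2^{-\rank(S|_K)}\ge\eta_1.
\end{equation}

\medskip\noindent\emph{Finding large Fourier coefficients.}
Let $K'\le K$ have codimension at most~$r$. A \emph{$K'$-fiber} is a coset $P+\Hom(X_b,K')$. It is specified by the map $W=(P\bmod K')$ from $X_b$ to $\cV/K'$. The \emph{weight} of $S\in\Hom(K',X_b)$ on this fiber is
\[
\max_{u\in K}\ \bigl|\E_{N\in\Hom(X_b,K')}f_u(P+N)\chi_S(N)\bigr|,
\]
which does not depend on the base point~$P$. Call $S$ \emph{valid} if $z_0\circ S\ne0$. Call the fiber \emph{good} if some valid $S$ has weight at least $\eta_2$ on it.

Suppose the fiber of $P$ is not good, and let $Q\le X_b$ have dimension at most~$r$. The mean of $f_u$ on $P+\Hom(X_b/Q,K')$ equals
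\[
\sum_{S\in\Hom(K',Q)}\E_Nf_u(P+N)\chi_S(N).
\]
The valid terms contribute at most $2^{r\ell}\eta_2=\alpha/2$. The other terms add up to the mean of $f_u$ on $P+\Hom(X_b/Q_0,K')$, where $Q_0=Q\cap\ker z_0$. This coset is invariant under adding $\kappa z_0$ for $\kappa\in K'$. By~\eqref{eq:fold}, the mean of $f_u$ on it is at most $1/|K'|\le\alpha/2$. So the whole sum is at most~$\alpha$.

Let $\cB$ be the union of the good fibers, over all~$K'$. Within each coset of $\Hom(X_b,K)$, every set $F^{-1}(u)\setminus\cB$ has density at most $\alpha$ in every $r$-slice. Indeed, the slice lies in a fiber, and the set misses this fiber if it is good. The map $\kappa l$ is zero with probability at most $2^{1-\ell}$, and otherwise it is a uniform map of rank one. Lemma~\ref{lem:kms} and~\eqref{eq:uniform} now give
\[
\eta_1\le2\Pr[P\in\cB]+2^{1-\ell}+\eta_1/4.
\]
Hence $\Pr[P\in\cB]\ge\eta_1/4$. There are at most $2^{r\ell}$ choices of~$K'$. Fix one for which the fiber of $P$ is good with probability at least~$\eta_3$.

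For each $(b,a)$ and each good fiber $W$, choose a base point $P_W$, and a valid $S_W$ and a label $u$ that witness goodness. On this fiber put $h(P)=\pm f_u(P)\chi_{S_W}(P-P_W)$, with the sign that makes the mean positive. On the other fibers put $h=0$. Then $|h|\le1$, and $\E h(P)\ge\eta_2\eta_3=4\eta_4$ for uniform~$P$.

\medskip\noindent\emph{Two answers that often agree.}
Let $\beta=k^{-2/3}$. Independently of the box, choose a pattern $\sigma$ with independent entries: $\sigma_i=*$ with probability $1-\beta$, and otherwise $\sigma_i$ is uniform in $\{1,2,3\}$. Choose a uniform $P'\in\Hom(X_{b,\sigma},\cV)$, and put $P=P'\circ\pr_\sigma$.

Fix $b$ and a solution $z^\circ$, so that $X_b=\langle z^\circ\rangle\oplus N_1\oplus\dots\oplus N_k$. The value $Pz^\circ$ and the restrictions $P|_{N_i}$ are independent, and $Pz^\circ$ is uniform. Each $P|_{N_i}$ ranges over a set of size~$|\cV|^2$, and its law is a mixture that gives weight $1-\beta$ to the uniform law. So the $\chi^2$-divergence of $P$ from uniform is at most $(1+\beta^2|\cV|^2)^k-1$, which tends to~$0$. The function $h$ does not depend on~$\sigma$. Therefore $\E h(P'\circ\pr_\sigma)\ge2\eta_4$ for large~$k$.

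Put $W'=(P'\bmod K')$ and $W=W'\circ\pr_\sigma$. Define the weights of maps $S'\in\Hom(K',X_{b,\sigma})$ on the fiber $W'$ as before, using the function $P'\mapsto F(P'\circ\pr_\sigma)$. Conditional on $(b,a,\sigma,W')$, the map $P'$ is uniform on this fiber. Also $\chi_S(N'\circ\pr_\sigma)=\chi_{\pr_\sigma\circ S}(N')$. So when $W$ is good, the conditional mean of $h$ is at most the weight of $\pr_\sigma\circ S_W$ on~$W'$. Weights are at most~$1$. Hence, with probability at least~$\eta_4$, the fiber $W$ is good and the valid map $\pr_\sigma\circ S_W$ has weight at least $\eta_4$ on~$W'$. By Parseval's identity, at most $\eta_4^{-2}$ maps have such a weight.

Fix an order on $K'$. The \emph{answer} of a valid map $S$ is $S\kappa$, for the first $\kappa\in K'$ with $z_0(S\kappa)=1$. Let $z$ be the answer of~$S_W$. Let $y$ be the answer of a valid map chosen, with fresh coins, uniformly among those of weight at least $\eta_4$ on~$W'$. If the required map does not exist, use a default solution for $z$ and the zero vector for~$y$. Then $z$ is always a solution, and
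\begin{equation}\label{eq:agree}
\Pr[\pr_\sigma z=y]\ge\eta_4^3.
\end{equation}
Let $I=\{i:\sigma_i\ne*\}$. The answer $z$ is a function of $(b,a,W)$. The answer $y$ is a function of $\sigma$, $b_{[k]\setminus I}$, $W'$, $a|_{\Gamma_I}$ and the coins.

\medskip\noindent\emph{The answers rarely agree.}
The coordinates $z_{i,\sigma_i}$ with $i\in I$ are unconstrained in $X_{b,\sigma}$. So $W'$ consists of independent uniform coefficients $w_i\in\cV/K'$ for these coordinates, together with a uniform map $W_*$ on the space of the remaining coordinates. That space depends only on $I$ and $b_{[k]\setminus I}$. Let $J=\{i\in I:w_i=0\}$. The indices belong to $J$ independently, each with probability at least $\beta/|\cV|$. Since $k\beta\to\infty$, the size of $J$ tends to infinity in probability.

Condition on $I$, the $w_i$, $\sigma_{I\setminus J}$, $b_{[k]\setminus J}$, $W_*$, $a|_{\Gamma_J}$ and the coins. By~\eqref{eq:ns}, $b_J$ is still uniform. The word $\sigma_J$ is uniform in $\{1,2,3\}^J$ and independent of $(b,a)$. The answer $y$ is now a function of $\sigma_J$ alone. The map $W$ does not depend on $\sigma_J$, because $w_i=0$ for $i\in J$. So the pair $(b_J,z)$ is independent of~$\sigma_J$.

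Thus $z$ and $y$, restricted to~$J$, are strategies for the $|J|$-fold parallel repetition of the following game. One player receives a uniform bit and returns three bits with that sum. The other receives an independent uniform $j\in\{1,2,3\}$ and must guess the $j$-th of these bits. This game has value~$5/6$. By~\cite{Raz98}, the value of its repetition tends to $0$ as $|J|$ grows. Hence $\Pr[\pr_\sigma z=y]$ tends to $0$ as $k\to\infty$, at a rate independent of the box. This contradicts~\eqref{eq:agree}.
\end{proof}

\section{Formalization in \texorpdfstring{$\VTC$}{VTC0}}\label{sec:formal}

\subsection{Preliminaries for bounded arithmetic}\label{sec:ba}

We follow~\cite{CN10}. The language has a sort of \emph{numbers}, used as lengths and indices, and a sort of \emph{strings}. The theory $\Vzero$ has comprehension for $\Sigma^B_0$-formulas, whose only quantifiers are bounded number quantifiers. The theory $\VTC$ adds an axiom that counts the ones in every prefix of a string.

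We work in the conservative universal extension of $\VTC$ that has symbols for the uniform $\TC$ functions. A function or predicate is \emph{definable} if it is given by a term or a $\Sigma^B_0$-formula of this language. All constants, including those hidden by $O(1)$, are standard. We use the following facts.

\begin{itemize}
\item[(i)] Comprehension, induction and minimization hold for definable predicates. Definable functions can be composed, and can be applied in parallel to all entries of a list. If the theory proves $\forall X\exists Y\varphi(X,Y)$ with $\varphi$ definable, then a definable function provably supplies~$Y$~\cite{CN10}.

\item[(ii)] Sums and products of lists of binary integers are definable and satisfy their recurrences~\cite{CN10,Jer22}. The same follows for rationals, written as unreduced fractions. So probabilities and conditional expectations are definable on any sample space given as a list with rational weights. Induction proves that sums can be reordered, that some outcome attains at least the mean, and the union, Markov and Cauchy--Schwarz inequalities. We read an inequality involving a square root in its squared form.

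\item[(iii)] For each number $x\ge2$ there is a prime between $x$ and $x^{O(1)}$. The proof in~\cite{PWW88} needs only the weak pigeonhole principle, which $\VTC$ proves.

\item[(iv)] For a prime number $p$, the basic algebra of $\F_p[t]$ is available. Iterated products reduce to integer products by evaluation at a large power of~$2$. Division with remainder reduces to powering by a truncated geometric series. Induction on the number of roots then shows that a nonzero polynomial of degree at most $d$ has at most $d$ roots, and Lagrange interpolation follows. If $d+1<p$, then $g\colon\F_p\to\F_p$ has degree at most $d$ if and only if
\[
\sum_{i=0}^{d+1}c_i\,g(t+i)=0\ \text{ for all }t,\qquad\text{where }c_i=(-1)^i\tbinom{d+1}{i}.
\]
In one direction, each finite difference lowers the degree. In the other, interpolate at $0,\dots,d$ and use induction on~$t$.

\item[(v)] Every definable predicate of an $n$-bit string $X$ and a parameter string $Z$ is provably equivalent to $\exists W\,\Phi_{n,Z}(X,W)$, where $\Phi_{n,Z}$ is a definable 3-CNF of size polynomial in $n$ and the length of~$Z$. Indeed, the predicate is provably $\Sigma^B_1$ in the original language~\cite{CN10}. One introduces a variable for each instance of a subformula of the $\Sigma^B_0$ matrix, and for each partial conjunction or disjunction. By~(i), the witness $W$ is definable.
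\end{itemize}

\begin{lemma}\label{lem:finite}
If a universal sentence in the language of ordered rings is true in~$\mathbb R$, then $\VTC$ proves that it holds for the rationals.
\end{lemma}

\begin{proof}
The rationals of any model of $\VTC$ form an ordered field. By Tarski's theorem, its real closure satisfies the same sentences as~$\mathbb R$. Universal sentences pass to subfields. So the sentence holds for the rationals of every model.
\end{proof}

\subsection{Formalizing the statements}

We always speak of the value of a given assignment, since the theory is not known to prove that optimal assignments exist.

\begin{definition}[Provable hardness]
A class of instances is \emph{provably hard with gap $(c,s)$} if there are definable functions $R$, $\Enc$ and $\Dec$ for which $\VTC$ proves the following. For every 3-CNF $\varphi$, the instance $R(\varphi)$ belongs to the class, and for all $Y$ and~$A$,
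\begin{align}
Y\text{ satisfies }\varphi\ &\rightarrow\ \val(R(\varphi),\Enc(\varphi,Y))\ge c,\label{eq:complete}\\
\val(R(\varphi),A)>s\ &\rightarrow\ \Dec(\varphi,A)\text{ satisfies }\varphi.\label{eq:sound}
\end{align}
\end{definition}

By~(i), it suffices to define $R$ and prove that the two assignments exist. By~(v), any $\Sigma^B_1$ predicate can take the place of satisfiability.

The weights are only a convenience. In an instance with $m$ constraints, replace a constraint of weight $w$ by $\lceil wm/\zeta\rceil$ unweighted copies. This changes every value by at most~$\zeta$, and it preserves value~$1$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\varepsilon,\delta\in(0,1/2)$ be rational. The following are provably hard.
\begin{itemize}
\item[\rm(a)] Projection games over some fixed alphabets, with gap $(1,\delta)$.
\item[\rm(b)] Parity systems, with gap $(1-\varepsilon,\frac12+\delta)$.
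\item[\rm(c)] Unique games over some fixed alphabet, with gap $(1-\varepsilon,\delta)$.
\item[\rm(d)] $\Lambda$-instances, with gap $(c-\varepsilon,s+\varepsilon)$, for all $\Lambda$ and rational $c,s$ as in Lemma~\ref{lem:rag}.
\end{itemize}
\end{theorem}

Part~(a) is the PCP theorem with two queries, perfect completeness and arbitrarily small error: the verifier checks one random edge. Only parts (c) and~(d) depend on Lemma~\ref{lem:latent} from the preprint~\cite{Ope26}.

\begin{corollary}\label{cor:frege}
Let $\varphi$ be an unsatisfiable 3-CNF, and let $G=R(\varphi)$ be the unique game from part~{\rm(c)}. The tautologies
\[
\neg\varphi,\qquad\val(G,A)<1-\varepsilon,\qquad\val(G,A)\le\delta
\]
have shortest Frege proofs whose sizes are polynomially related, up to a polynomial in the size of~$\varphi$. The same holds for extended Frege.
\end{corollary}

\begin{proof}
Since $\VTC\subseteq\VNC$, the translations of \eqref{eq:complete} and~\eqref{eq:sound} have polynomial-size Frege proofs, with $\Enc$ and $\Dec$ expressed by polynomial-size formulas~\cite[Chapter~X]{CN10}. Substituting $\Dec$ into a proof of the first tautology gives the third. The third implies the second. Substituting $\Enc$ into a proof of the second gives the first.
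\end{proof}

\subsection{Two transfer theorems}

The hypotheses of the next two theorems only need to be true. Nothing is assumed about how they are proved.

\begin{theorem}[Transfer for gadgets]\label{thm:gadget}
Let $T$ be a gadget with completeness $c$ and soundness $(s,\delta)$, and let $\varepsilon>0$, where all four constants are rational. Then $\VTC$ proves the following for all games $G$ with maps in~$\Pi$.
\begin{itemize}
\item[\rm(a)] If $G$ has a labeling of value at least $1-\eta$, then $T(G)$ has an assignment of value at least $c-r\eta$.
\item[\rm(b)] If $T(G)$ has an assignment of value greater than $s+\varepsilon$, then $G$ has a labeling of value at least~$\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
For~(a), encode every label. Each of the $r$ sampled edges has the edge distribution of~$G$. So all of them are satisfied with probability at least $1-r\eta$. The bound $c$ in that case is a finite computation.

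For~(b), let $A_x\in D^\Omega$ be the table assigned to the vertex~$x$. For a right vertex $v$ of positive weight, let $\rho_v$ be the law of $(A_u,\pi)$ for a random edge $(u,v,\pi)$ at~$v$. It is a point of the simplex on the fixed finite set $D^\Omega\times\Pi$. The value of the assignment is $\E_v\Phi(A_v,\rho_v)$. Here $\Phi(B,\rho)$ is the expected value of the gadget when table $0$ is $B$ and the $r$ pairs of a table and a map are drawn independently from~$\rho$. For each $B$ this is a fixed polynomial in~$\rho$, and
\[
|\Phi(B,\rho)-\Phi(B,\rho')|\le r\|\rho-\rho'\|_1.
\]

Use a rational grid to partition the simplex into finitely many convex cells of $\ell_1$-diameter at most $\varepsilon/r$. The \emph{type} of a left vertex is its table. The type of a right vertex $v$ is its table together with the cell of~$\rho_v$. Merge the vertices of each type to obtain a game~$\bar G$. Let $w_\kappa$ be the weight of the right type~$\kappa$, let $B_\kappa$ be its table, and let $\bar\rho_\kappa$ be the weighted average of $\rho_v$ over its vertices. (If $w_\kappa=0$, choose $\bar\rho_\kappa$ arbitrarily.) These are constantly many definable rationals, and they determine~$\bar G$. Since the cells are convex,
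\begin{equation}\label{eq:merged}
\sum_\kappa w_\kappa\,\Phi(B_\kappa,\bar\rho_\kappa)>s.
\end{equation}

Consider the following sentence: for all probability vectors $w$ and $\bar\rho_\kappa$ satisfying~\eqref{eq:merged}, one of the finitely many labelings of $\bar G$ has value at least~$\delta$. This is a universal sentence about ordered rings. It is true for the standard rationals by the soundness of~$T$, because the left side of~\eqref{eq:merged} is the value of an assignment to~$T(\bar G)$. Its counterexamples form a relatively open subset of a product of simplices, so it is also true in~$\mathbb R$. By Lemma~\ref{lem:finite} it is provable.

Finally, give each vertex of $G$ the label of its type. This labeling has the same value in $G$ as in~$\bar G$.
\end{proof}

\begin{theorem}[Transfer for product tests]\label{thm:product}
Let $\cT$ be a product test and $s$ a rational such that every box has value less than~$s$. There is a rational $\theta\in(0,1/2)$ for which $\VTC$ proves the following. If $L$ is a parity system and $\cT(L)$ has an assignment of value at least~$s$, then $L$ has an assignment of value greater than $\frac12+\theta$.
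\end{theorem}

\begin{proof}
The laws of pairs $(b,a)$ form a simplex of fixed dimension, and the value is a linear function on it. A law is a box exactly when all the quantities
\begin{equation}\label{eq:signal}
\E\Bigl[(-1)^{b_i}\cdot\mathbf 1\bigl[(b_{[k]\setminus\{i\}},\,a|_{\Gamma_{\{i\}}})=o\bigr]\Bigr]
\end{equation}
vanish, where $i\in[k]$ and $o$ ranges over the finitely many possible outcomes. The laws of value at least $s$ form a compact set that contains no box. So there is a rational $\theta\in(0,1/2)$ such that each of them makes some quantity~\eqref{eq:signal} exceed $2\theta$ in absolute value. By Lemma~\ref{lem:finite}, $\VTC$ proves this fact.

Now argue in $\VTC$. Let $A$ be an assignment to $\cT(L)$ of value at least~$s$. Choose independent equations $e_1,\dots,e_k$ with right-hand sides~$b$, and put $a(\gamma)=A(\gamma,\vec e\,|\tau(\gamma))$. The law of $(b,a)$ is definable, and its value is $\val(\cT(L),A)$. So some quantity~\eqref{eq:signal} exceeds $2\theta$ in absolute value. By averaging, we can fix all the equations other than $e_i$ so that this remains true.

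Write $e=e_i$. The value of a slot in $\Gamma_{\{i\}}$ is now either constant or a function of just one of the variables $x_{e,1},x_{e,2},x_{e,3}$. So the indicator in~\eqref{eq:signal} has the form $g_1(x_{e,1})g_2(x_{e,2})g_3(x_{e,3})$, with definable $0/1$-valued functions~$g_j$. Each $g_j$ is the average of the $\pm1$-valued functions $1$ and $2g_j-1$. Expanding the product gives $\pm1$-valued functions $f_1,f_2,f_3$ with
\[
\bigl|\E_e(-1)^{b_e}f_1(x_{e,1})f_2(x_{e,2})f_3(x_{e,3})\bigr|>2\theta.
\]
Negate $f_1$ if the expectation is negative. The three sets of variables are disjoint, so the $f_j$ together define an assignment to~$L$. Its value exceeds $\frac12+\theta$.
\end{proof}

\subsection{Formalizing the proofs}\label{sec:mainproof}

We now prove Theorem~\ref{thm:main}, arguing in~$\VTC$. We need two lemmas whose proofs are postponed to Section~\ref{sec:lemmas}.

For the first, let $\F=\F_p$ and fix a degree bound~$d$. A function $f\colon\F^M\to\F^q$ is \emph{low} if each component of $t\mapsto f(x+ty)$ has degree at most~$d$, for all $x,y\in\F^M$. We assume that $p^M$ is a number, so that functions on $\F^M$ are given by tables.

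\begin{lemma}[Low-degree test]\label{lem:ldt}
$\VTC$ proves the following. Let $0<\varepsilon<1/8$, $d\ge1$ and $p>10^4(d+2)^7/\varepsilon^2$. Let $f\colon\F^M\to\F^q$, and let a low function $Q_\psi\colon\F^4\to\F^q$ be given for every affine map $\psi\colon\F^4\to\F^M$. If
$\Pr_{\psi,t}[Q_\psi(t)\ne f(\psi(t))]\le\varepsilon$
for uniform $\psi$ and $t\in\F^4$, then $\dist(f,P)\le5\varepsilon$ for some low~$P$.
\end{lemma}

For the second, let $G$ be a projection game, and define a projection game $G^{k,s}$ as follows. Choose independent edges $e_i=(u_i,v_i,\pi_i)$ for $i\in[k]$, and independent uniform indices $i_1,\dots,i_s\in[k]$. The left vertex is $(u_1,\dots,u_k)$, with labels in~$\Sigma^k$. The right vertex is $(i_j,v_{i_j})_{j\le s}$, with labels in~$\Delta^s$. The projection is $a\mapsto(\pi_{i_j}(a_{i_j}))_{j\le s}$. A labeling of $G$ of value~$1$, used in every coordinate, has value $1$ in~$G^{k,s}$.

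\begin{lemma}[Repetition]\label{lem:rep}
For all $\Sigma,\Delta$ and all rational $\gamma,\delta\in(0,1)$ there are $k$ and $s$ for which $\VTC$ proves the following. If $G^{k,s}$ has a labeling of value greater than~$\delta$, then $G$ has a labeling of value greater than $1-\gamma$.
\end{lemma}

\smallskip
\textbf{The first step} is to set up composition. A \emph{block system} of width $w$ and arity $r$ has variables, called blocks, whose values are strings of $w$ bits. Shorter blocks are padded. Each of its weighted constraints is a 3-CNF, without repeated clauses, in the bits of an $r$-tuple of blocks. The arity is always a constant.

We may also describe a constraint by a definable predicate with a parameter string of length $w^{O(1)}$. By~(v), this costs one private block per constraint and a polynomial increase in the width.

We need a code $\mathcal E\colon\{0,1\}^w\to\{0,1\}^N$ with $N=w^{O(1)}$ and relative distance at least~$1/3$. Take the least prime $p'>4w$, and regard $a\in\{0,1\}^w$ as the coefficient list of a polynomial over~$\F_{p'}$. For $t,\lambda,\lambda'\in\F_{p'}$, let $\mathcal E(a)_{t,\lambda,\lambda'}$ be the parity of the least residue of $\lambda a(t)+\lambda'$. If $a\ne a'$, then $a(t)\ne a'(t)$ for at least $3/4$ of the values~$t$. For such a~$t$, the two residues are independent and uniform, so their parities differ with probability at least~$4/9$.

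A \emph{tester} for a constraint $\Psi(a_1,\dots,a_r)$ is a block system with $rN$ distinguished one-bit blocks, which form strings $z_1,\dots,z_r\in\{0,1\}^N$. With $\varepsilon_r=1/(200r)$, it must have these two properties:
\begin{itemize}
\item[(C)] If $\Psi(a_1,\dots,a_r)$ holds, then $z_j=\mathcal E(a_j)$ extends to an assignment of value~$1$.
\item[(S)] If an assignment has value at least $1-\varepsilon_r$, then some $a_1,\dots,a_r$ satisfy $\Psi$ and have $\dist(z_j,\mathcal E(a_j))<1/6$ for all~$j$.
\end{itemize}

Suppose we have a definable construction of testers for which (C) and (S) are provable. By~(i), the witnesses in (C) and (S) are definable. To \emph{compose} a block system with this construction, replace every constraint by its tester and multiply the weights. Testers that refer to the same old block share the corresponding string~$z_j$. By~(C), an assignment of value $1$ gives a new assignment of value~$1$.

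Conversely, take an assignment to the new system of value greater than $1-\varepsilon_r\gamma$. By Markov's inequality, the testers of value at least $1-\varepsilon_r$ have total weight greater than $1-\gamma$. Apply (S) to all of them in parallel. Since the code has distance~$1/3$, they decode any shared block to the same string. So the old system has an assignment of value greater than $1-\gamma$.

\smallskip
\textbf{The second step} is to construct testers of size $w^{O(1)}$, constant arity, and width $(\log w)^{O(1)}$, where we assume $w\ge4$. Write $\varepsilon=\varepsilon_r$. By~(v), there is a 3-CNF $\Phi$ in $n=w^{O(1)}$ variables expressing that $\Psi(a_1,\dots,a_r)$ holds and that $o_j=\mathcal E(a_j)$ for all~$j$. The bits $o_{j,i}$ are among its variables.

Let $h\ge2$ be the binary length of~$n$, let $H=\{0,\dots,h-1\}$, and let $m$ be least with $h^m\ge n$. Then $m\le h$ and $h^m\le hn$. Index the variables of $\Phi$ by~$H^m$. Put $M=3m$ and $d=6h^2$. Let $p$ be the least prime greater than $10^4(d+2)^7/\varepsilon^2$, and put $\F=\F_p$. By~(iii), $p=h^{O(1)}$. Hence $p^M=n^{O(1)}$ is a number.

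A function on $\F^M$ of degree at most $2h$ in each coordinate is low. To see this, use induction on the number of interpolated coordinates to obtain the Lagrange formula over $\{0,\dots,2h\}^M$. Substituting a line into the formula gives degree at most $2hM\le d$.

For $\sigma\in\{0,1\}^3$, let $\chi_\sigma(u_1,u_2,u_3)$ indicate on $H^M$ that $\Phi$ contains the clause $\bigvee_{j\le3}(Y(u_j)=\sigma_j)$. Extend $\chi_\sigma$ to $\F^M$ with degree less than $h$ in each coordinate. Put $V(t)=\prod_{c\in H}(t-c)$. For $u\in\F^m$ write $u^\circ=(u,0,0)\in\F^M$. We consider functions $f\colon\F^M\to\F^{1+8M}$, with components $A$ and $B_{\sigma,i}$, and the eight identities
\begin{equation}\label{eq:arith}
\chi_\sigma(x)\prod_{j=1}^3\bigl(A(u_j^\circ)-\sigma_j\bigr)=\sum_{i=1}^MV(x_i)B_{\sigma,i}(x),\qquad x=(u_1,u_2,u_3).
\end{equation}
The right side vanishes on~$H^M$. So if the identities hold, then $\Phi$ is satisfied by the assignment in which $Y(u)=1$ exactly when $A(u^\circ)=1$.

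Conversely, let $Y$ satisfy~$\Phi$. Let $A(u_1,u_2,u_3)$ be the value at $u_1$ of the Lagrange interpolant of~$Y$. The left side $Z$ of~\eqref{eq:arith} then vanishes on $H^M$ and has degree at most $2h$ in each coordinate. Let $Z_i$ be obtained from $Z$ by Lagrange interpolation over $H$ in the first $i$ coordinates. It is given by an explicit sum, so it is definable uniformly in~$i$. We have $Z_0=Z$ and $Z_M=0$. On each line in direction~$i$, the function $Z_i$ is the remainder of $Z_{i-1}$ on division by~$V$. Let $B_{\sigma,i}$ be the quotient. Then the sum in~\eqref{eq:arith} telescopes to~$Z$. Taking the quotient is a fixed linear operation on these lines, so it preserves the degree bounds in the other coordinates. Thus we obtain a low $f$ that satisfies~\eqref{eq:arith}.

The tester has a block for each value $f(x)$ and a block for each low function $Q_\psi$ as in Lemma~\ref{lem:ldt}. For each $x,y\in\F^M$, it also has a block for a tuple $L_{x,y}$ of univariate polynomials of degree at most~$d$. A string that does not encode an object of the right kind is interpreted as zero. To \emph{read} a point~$x$, choose uniform $y\in\F^M$ and $t\in\F\setminus\{0\}$, check that $L_{x,y}(t)=f(x+ty)$, and return $L_{x,y}(0)$. The tester performs one of three tests, each with probability~$1/3$.
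\begin{enumerate}
\item Choose $\psi$ and $t\in\F^4$, and check that $Q_\psi(t)=f(\psi(t))$.
\item Choose $x=(u_1,u_2,u_3)$, read $x,u_1^\circ,u_2^\circ,u_3^\circ$, and check~\eqref{eq:arith} for all $\sigma$ on the returned values.
\item Choose $j\le r$ and $i\le N$. Read $u^\circ$, where $u$ is the index of~$o_{j,i}$, and check that the returned $A$-component is~$z_{j,i}$.
\end{enumerate}
Each constraint is a definable predicate of at most eight blocks. The blocks have length $h^{O(1)}$, and so do the parameters, such as $\chi_\sigma(x)$ and the $V(x_i)$. For~(C), take the low $f$ constructed above, with $Q_\psi=f\circ\psi$ and $L_{x,y}(t)=f(x+ty)$.

For~(S), each test fails with probability at most~$3\varepsilon$. Lemma~\ref{lem:ldt} gives a low $P$ with $\dist(f,P)\le15\varepsilon$. Fix any point~$x$. The point $x+ty$ is uniform, and distinct polynomials of degree at most $d$ agree in at most $d$ places. So the probability that reading $x$ passes its check but does not return $P(x)$ is at most
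\[
15\varepsilon+d/(p-1)\le16\varepsilon.
\]
By the second test, $P$ satisfies~\eqref{eq:arith} at all but a fraction $67\varepsilon<1/2$ of the points. Along any line, both sides of~\eqref{eq:arith} have degree at most~$4d$. If an identity failed at some point~$x$, it would hold at the uniform point $x+ty$ with probability at most $4d/(p-1)<1/2$. So $P$ satisfies~\eqref{eq:arith} everywhere.

We obtain an assignment satisfying~$\Phi$, and from it a tuple $a_1,\dots,a_r$ satisfying~$\Psi$. By the third test, $z_{j,i}\ne\mathcal E(a_j)_i$ for at most a fraction $19\varepsilon$ of the pairs $(j,i)$. Hence $\dist(z_j,\mathcal E(a_j))\le19r\varepsilon<1/6$ for each~$j$.

\smallskip
\textbf{The third step} is to construct testers of constant width and arity, given a number that is at least~$2^{2^{rw}}$. Their size is polynomial in this number. Let $S$ be the list of all tuples satisfying~$\Psi$. There is a one-bit block $g(\alpha)$ for each $\alpha\in\F_2^S$. To read~$\alpha$, choose a uniform $\rho\in\F_2^S$ and return $g(\alpha+\rho)+g(\rho)$. There are again three equally likely tests.
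\begin{enumerate}
\item Choose $\alpha,\alpha'$, and check that $g(\alpha)+g(\alpha')=g(\alpha+\alpha')$.
\item Choose $\alpha,\alpha'$. Read $\alpha$, $\alpha'$, their pointwise product $\alpha\alpha'$, and the all-ones vector~$\mathbf 1$. Check that the third value is the product of the first two, and that the fourth is~$1$.
\item Choose $j$ and $i$, read the vector $(\mathcal E(a_j)_i)_{\vec a\in S}$, and check that the result is~$z_{j,i}$.
\end{enumerate}
For~(C), take $g(\alpha)=\alpha(\vec a)$.

For~(S), each test fails with probability at most $\beta=3\varepsilon_r$. Fix~$\alpha$. For independent uniform $\rho,\rho'$, except with probability~$2\beta$,
\[
g(\alpha+\rho)+g(\rho')=g(\alpha+\rho+\rho')=g(\alpha+\rho')+g(\rho).
\]
So two independent readings of $\alpha$ agree with probability at least $1-2\beta$. The most frequent value $P(\alpha)$ is therefore returned with at least this probability. The readings of $\alpha$ at~$\rho$, of $\alpha'$ at $\alpha+\rho$, and of $\alpha+\alpha'$ at $\rho$ sum to zero. Since $6\beta<1$, the function $P$ is additive. By induction on the number of coordinates, $P(\alpha)=\sum_{\vec a\in U}\alpha(\vec a)$, where $U$ is the set of tuples on whose unit vectors $P$ equals~$1$.

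By the second test, $P(\mathbf 1)=1$, and the bilinear form $P(\alpha\alpha')+P(\alpha)P(\alpha')$ is nonzero with probability at most $9\beta<1/4$. A nonzero bilinear form over $\F_2$ is nonzero with probability at least~$1/4$, so this form vanishes. Evaluating it at two distinct unit vectors shows that $|U|\le1$. Since $P(\mathbf 1)=1$, we have $U=\{\vec a\}$ for some $\vec a\in S$. The third test gives $\dist(z_j,\mathcal E(a_j))\le3\beta r<1/6$.

\smallskip
\textbf{The fourth step} proves part~(a). Regard a 3-CNF $\varphi$ of size $n$ as a block system with one block and one constraint. Compose it three times with the testers of the second step. The resulting system has size $n^{O(1)}$, constant arity~$r$, and width $w=(\log\log\log n)^{O(1)}$. Here logarithms are binary lengths, and we pad $\varphi$ so that $n$ exceeds a suitable constant. Then $rw\le\log\log n+O(1)$, so $2^{2^{rw}}=n^{O(1)}$ is a number. We may therefore compose once more, with the testers of the third step.

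The final system has constant width and constant arity~$r'\ge2$. If $\varphi$ is satisfiable, the system has an assignment of value~$1$. Let $\gamma_0$ be the product of the four constants $\varepsilon_r$ used in the compositions. By the first step, an assignment of value greater than $1-\gamma_0$ yields an assignment satisfying~$\varphi$.

Let $\Delta$ be the set of values of a block, and regard each constraint as a relation in $\Delta^{r'}$ applied to a tuple of blocks. We can assume that the relation is nonempty, since an empty one can be replaced by a disequality applied to a repeated block. Form a projection game with constraints on the left and blocks on the right. A left label is a tuple in~$\Delta^{r'}$; a tuple outside the relation is interpreted as the first tuple inside it. An edge chooses a constraint and a uniform position, and it compares that entry of the tuple with the label of the block.

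If the right labels violate a constraint, then at least one of its $r'$ edges fails. So projection games are provably hard with gap $(1,1-\gamma_0/r')$. Lemma~\ref{lem:rep} improves the gap to $(1,\delta)$.

\smallskip
\textbf{The fifth step} proves part~(b). Take the gadget of Lemma~\ref{lem:hastad} with $\eta=\varepsilon$ and $\theta=\delta/2$. Its soundness is $(\frac12+\frac\delta2,\,4\varepsilon\delta^2)$. Apply it to the games of part~(a) with gap $(1,\varepsilon\delta^2)$. Theorem~\ref{thm:gadget}, with error $\delta/2$, gives the gap $(1-\varepsilon,\frac12+\delta)$.

\smallskip
\textbf{The sixth step} proves part~(c). Let $\cT$ be the test of Section~\ref{sec:ug}, with $k$ given by Theorem~\ref{thm:box}. Take $\theta$ from Theorem~\ref{thm:product} with $s=\delta$. Let $L$ be the parity system that part~(b) produces from $\varphi$ with gap $(1-\varepsilon/(2k),\frac12+\theta)$, and put $R(\varphi)=\cT(L)$. Soundness follows at once from Theorem~\ref{thm:product}.

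For completeness, take an assignment to $L$ of value at least $1-\varepsilon/(2k)$. A variable of $\cT(L)$ consists of a slot, with key $(\tau,\bar P)$, and a view. Let $\bar z$ be the vector with $\bar z_0=1$ whose other coordinates are the values of the variables in the view. Assign the label $C(\bar P\bar z)$ if $\bar z$ is in the domain of~$\bar P$, and $0$ otherwise.

With probability at least $1-\varepsilon/2$, all $k$ sampled equations hold, and their values form a solution $z\in X_b$. By Lemma~\ref{lem:latent}(a), both functions in~\eqref{eq:test} then equal $P\mapsto C(Pz)$. As shown in Section~\ref{sec:ug}, the test then fails with probability at most~$\varepsilon/2$. These last two assertions concern finitely many fixed objects, so $\VTC$ verifies them by computation. The labeling has value at least $1-\varepsilon$.

\smallskip
\textbf{The seventh step} proves part~(d). Apply Lemma~\ref{lem:rag} with $\varepsilon/2$ to obtain a rational $\delta'\in(0,1)$ that does not depend on the alphabet. By part~(c), unique games over some alphabet are provably hard with gap $(1-\varepsilon/(2r),\delta'/2)$. Apply the gadget for this alphabet. Theorem~\ref{thm:gadget}, with error $\varepsilon/2$, gives the gap $(c-\varepsilon,s+\varepsilon)$. This completes the proof of Theorem~\ref{thm:main}. \qed

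\section{Low-degree testing and repetition in \texorpdfstring{$\VTC$}{VTC0}}\label{sec:lemmas}

Every sample space in this section is a list of polynomial length. A most likely value is always sought among the values that occur in the list, with ties resolved by first occurrence. All the objects below are therefore definable.

\subsection{The low-degree test}

\begin{proof}[Proof of Lemma~\ref{lem:ldt}]
Put $\bar d=d+2$ and $\zeta=\varepsilon/(100\bar d^3)$, so that $d/p\le\zeta^2$. Choose a uniform affine map $\psi_0\colon\F^4\to\F^M$ and a uniform invertible affine map $\vartheta$ of~$\F^4$. Call the pair $(\psi,Q)=(\psi_0\circ\vartheta,\,Q_{\psi_0}\circ\vartheta)$ a random \emph{cube}. The map $\psi$ is uniform, $Q$ is low, and the law of the cube is invariant under invertible affine substitutions in~$\F^4$.

Write $\psi(t)=x_0+t_1y_1+\dots+t_4y_4$, and let $\mathbf e=(1,0,0,0)$. For each fixed~$t$, we have $Q(t)=f(\psi(t))$ except with probability~$\varepsilon$. Call the cube \emph{good} if $Q(0)=f(x_0)$.

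\medskip\noindent\emph{Good cubes with the same origin are almost consistent.}
Take two cubes that are independent conditional on a common value of $(x_0,y_1)$. The joint law of the polynomials $Q(t\mathbf e)$ and $Q'(t\mathbf e)$ is invariant under translations of~$t$. So the probability that they are distinct but agree at $0$ equals the probability that they are distinct but agree at a uniform point. This is at most~$d/p$. In particular,
\begin{equation}\label{eq:twocubes}
\Pr[\text{both cubes are good and }Q(\mathbf e)\ne Q'(\mathbf e)]\le\zeta^2.
\end{equation}
For fixed $(x_0,y_1)$, let $\nu_c$ be the conditional probability that the cube is good and $Q(\mathbf e)=c$. Put $\nu=\sum_c\nu_c$ and $\nu^*=\max_c\nu_c$. Let $g_{x_0}(x_0+y_1)$ be a value $c$ attaining the maximum. The conditional probability of the event in~\eqref{eq:twocubes} is
\[
\sum_c\nu_c(\nu-\nu_c)\ge\nu(\nu-\nu^*)\ge(\nu-\nu^*)^2.
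\]
By Cauchy--Schwarz, $\E(\nu-\nu^*)\le\zeta$. An invertible linear substitution moves $\mathbf e$ to any nonzero point, and it changes neither $x_0$ nor goodness. So for every nonzero $t\in\F^4$,
\begin{equation}\label{eq:consistent}
\Pr[\text{the cube is good and }Q(t)\ne g_{x_0}(\psi(t))]\le\zeta.
\end{equation}
Taking $t=\mathbf e$ gives $\E_{x_0}\dist(f,g_{x_0})\le2\varepsilon+\zeta$.

\medskip\noindent\emph{Choosing the origin.}
Call a pair $(x,y)$ \emph{bad} for $x_0$ if $\sum_{i=0}^{d+1}c_i\,g_{x_0}(x+iy)\ne0$, with the $c_i$ of Section~\ref{sec:ba}(iv). Let $\beta(x_0)$ be the fraction of bad pairs. Given~$x_0$, the pairs
\[
(x_0+y_1+\lambda y_3,\ y_2+\lambda y_4),\qquad\lambda\in\F,
\]
are uniform and pairwise independent. Let $\tilde\beta$ be the fraction of them that are bad. Then $\E(\tilde\beta-\beta(x_0))^2\le1/p\le\zeta^2$.

The $\bar d$ points used by the $\lambda$-th pair are $\psi(1,i,\lambda,i\lambda)$, for $0\le i\le d+1$. The arguments are nonzero and equally spaced on a line. Since $Q$ is low, the pair can be bad only if $Q$ and $g_{x_0}\circ\psi$ differ at one of these arguments. By~\eqref{eq:consistent}, $\E[\mathbf 1_{\rm good}\,\tilde\beta]\le\bar d\zeta$. Hence $\E[\mathbf 1_{\rm good}\,\beta(x_0)]\le2\bar d\zeta$.

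By Markov's inequality, the three conditions
\[
\Pr[\text{good}\mid x_0]\ge\tfrac12,\qquad\Pr[\text{good}\mid x_0]\,\beta(x_0)\le8\bar d\zeta,\qquad\dist(f,g_{x_0})\le4\varepsilon+2\zeta
\]
fail with probabilities at most $2\varepsilon$, $1/4$ and $1/2$. These sum to less than~$1$. Fix an $x_0$ that satisfies all three, and put $g=g_{x_0}$. Then $\beta:=\beta(x_0)\le16\bar d\zeta\le\varepsilon/(6\bar d^2)$.

\medskip\noindent\emph{Self-correction.}
The error is now small enough for the argument of~\cite{RS96}. Put $G(x,y)=-\sum_{j=1}^{d+1}c_j\,g(x+jy)$. Thus $(x,y)$ is bad exactly when $g(x)\ne G(x,y)$. Fix~$x$, and choose $y,y'$ uniformly. For $1\le i\le d+1$, the pairs $(x+iy,y')$ and $(x+iy',y)$ are uniform. If none of them is bad, then
\[
G(x,y)=\sum_{i,j=1}^{d+1}c_ic_j\,g(x+iy+jy')=G(x,y').
\]
So the most frequent value $P(x)$ of $G(x,y)$ satisfies $\Pr_y[G(x,y)\ne P(x)]\le2\bar d\beta$, for every~$x$. It follows that $\dist(g,P)\le3\bar d\beta\le\varepsilon/2$, and hence $\dist(f,P)\le5\varepsilon$.

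Finally, fix $x$ and $y$, and choose $u,u'$ uniformly. Except with probability $2\bar d^2\beta+\bar d\beta<1$, we have $P(x+iy)=G(x+iy,u+iu')$ for all $0\le i\le d+1$, and no pair $(x+ju,y+ju')$ with $1\le j\le d+1$ is bad. For such $u$ and~$u'$,
\[
\sum_{i=0}^{d+1}c_iP(x+iy)=-\sum_{j=1}^{d+1}c_j\sum_{i=0}^{d+1}c_i\,g\bigl((x+ju)+i(y+ju')\bigr)=0.
\]
As $x$ and $y$ were arbitrary, $P$ is low by~(iv).
\end{proof}

\subsection{The repetition lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Choose constants $s$, $n$ and $k$, in this order, so that
\[
(1-\gamma)^s\le\delta/2,\qquad s\sqrt{|\Sigma|/n}\le\delta/4,\qquad|\Sigma|^{ns}(n+2)s/\sqrt k\le\delta/4.
\]
Fix a labeling of $G^{k,s}$ of value greater than~$\delta$. Sample the edges $e_1,\dots,e_k$, and let $a\in\Sigma^k$ be the label of $(u_1,\dots,u_k)$. Sample independent uniform indices $i_1,\dots,i_{ns+1}$, and put $Y_j=(i_j,e_{i_j})$ and $\alpha_j=a_{i_j}$. The joint law of the pairs $(Y_j,\alpha_j)$ is invariant under permutations of~$j$.

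\medskip\noindent\emph{Making the answers independent.}
Let $C_t=(Y_j,\alpha_j)_{j\le t}$. Let $\Phi_t$ be the expected squared Euclidean norm of the conditional law of $\alpha_{t+1}$ given $Y_{t+1}$ and~$C_t$. Since $0\le\Phi_t\le1$, some $t\in\{0,s,\dots,(n-1)s\}$ has $\Phi_{t+s}-\Phi_t\le1/n$. Fix this~$t$, and put $C=C_t$ and $\vec Y=(Y_{t+1},\dots,Y_{t+s})$. We use the indices $i_{t+1},\dots,i_{t+s}$ to sample the right vertex of~$G^{k,s}$. Its label $(b_j)_{t<j\le t+s}$ is a function of~$\vec Y$.

For $t<j\le t+s$, let $p_j$ be the law of $\alpha_j$ given $C$ and~$Y_j$. Let $q_j$ be its law given $C$, $\vec Y$ and $\alpha_{t+1},\dots,\alpha_{j-1}$. The second conditioning refines the first. It is in turn refined by conditioning on $Y_j$ and all the other pairs among the first $t+s+1$. By Pythagoras' theorem for conditional expectations and by symmetry,
\[
\E\|q_j-p_j\|_2^2=\E\|q_j\|_2^2-\E\|p_j\|_2^2\le\Phi_{t+s}-\Phi_t\le1/n.
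\]
Thus $\E\|q_j-p_j\|_1\le\sqrt{|\Sigma|/n}$. Replace $\alpha_{t+s},\dots,\alpha_{t+1}$, in this order, by independent samples from the laws~$p_j$. The $s$ replacements together change the acceptance probability by at most~$\delta/4$.

The label $a$ depends only on the left endpoints, and the edges are independent given their left endpoints. So $p_j=p(\,\cdot\mid i_j,u_{i_j},C)$ for a single function~$p$. Extend $p$ by an arbitrary distribution at arguments of probability zero. We have shown that
\[
\E\,\psi(C,\vec Y)>3\delta/4,\qquad\text{where }\ \psi(C,\vec Y)=\prod_{j=t+1}^{t+s}p\bigl(\pi_{i_j}^{-1}(b_j)\bigm|i_j,u_{i_j},C\bigr).
\]
Here the index, vertex and map in the $j$-th factor are read from~$Y_j$. So $\psi$ is defined for all values of its arguments.

\medskip\noindent\emph{Making the questions independent.}
Let $\vec Y^*$ consist of $s$ fresh independent pairs, each a uniform index and a random edge. For $c\in\Sigma^t$, let $C^c$ be $C$ with its answers replaced by~$c$, and put
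\[
D_c(\vec Y)=\psi(C^c,\vec Y)-\E_{\vec Y^*}\psi(C^c,\vec Y^*).
\]
Let $\bar D_c$ be the average of $D_c(\vec Y)$ over $i_{t+1},\dots,i_{t+s}$, with the edges and the first $t$ indices fixed. The fixed data determine $\alpha_1,\dots,\alpha_t$. Hence
\[
\bigl|\E\,\psi(C,\vec Y)-\E\,\psi(C,\vec Y^*)\bigr|\le\sum_{c\in\Sigma^t}\E|\bar D_c|.
\]
Now $\E\bar D_c^2=\E[D_c(\vec Y)D_c(\vec Y')]$, where $\vec Y'$ uses a second independent tuple of indices and the same $k$ edges. This expectation would be zero if all $t+2s$ pairs involved were independent. Their law differs from the independent law only when two indices coincide, which has probability at most $(t+2s)^2/(2k)$. Since $|D_c|\le1$, we get $\E\bar D_c^2\le(t+2s)^2/k$. By Cauchy--Schwarz and the choice of~$k$, the sum above is at most~$\delta/4$. So some fixed value of $C$ satisfies $\E\,\psi(C,\vec Y^*)>\delta/2$.

\medskip\noindent\emph{Decoding.}
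For an index $i$ and a right vertex $v$ of positive weight, put
\[
\omega(i,v)=\max_{b\in\Delta}\ \E\bigl[\,p(\pi^{-1}(b)\mid i,u,C)\,\bigr],
\]
where $(u,v,\pi)$ is a random edge at~$v$. Given the indices and right endpoints in~$\vec Y^*$, the labels $b_j$ are fixed and the $s$ edges are independent. Therefore
\[
(1-\gamma)^s\le\delta/2<\E\,\psi(C,\vec Y^*)\le\bigl(\E_{i,v}\,\omega(i,v)\bigr)^s.
\]
So some $i$ has $\E_v\,\omega(i,v)>1-\gamma$. Label each $v$ by a $b$ that attains $\omega(i,v)$. Label each $u$ so as to satisfy the largest weight of edges at~$u$. This does at least as well as a label drawn from $p(\,\cdot\mid i,u,C)$. The labeling of $G$ thus has value greater than $1-\gamma$.
\end{proof}

\section{Gap reductions are not definable in \texorpdfstring{$\Vzero$}{V0}}\label{sec:lower}

The $\Sigma^B_1$-definable functions of $\Vzero$ are the uniform $\AC$ functions~\cite{CN10}. The next theorem therefore shows that the unweighted form of Theorem~\ref{thm:main} fails for~$\Vzero$, for every nontrivial gap. An unweighted instance is written as a list, with $O(\log n)$ bits for each constraint. The proof adapts the sensitivity argument that \cite{AAIPR01} apply to error-correcting encodings of satisfiability.

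\begin{theorem}\label{thm:lower}
Let $\Lambda$ be finite and let $s<c$. No $\AC$ function maps satisfiable 3-CNFs to unweighted $\Lambda$-instances of value at least~$c$, and unsatisfiable 3-CNFs to unweighted $\Lambda$-instances of value at most~$s$.
\end{theorem}

\begin{proof}
From $x\in\{0,1\}^n$ one can compute in $\AC$ a 3-CNF that is satisfiable exactly when $x$ has even parity. Apply the supposed reduction, and let $m(x)$ be the length of the resulting list. For $\xi\in[0,1)$, let $h_\xi(x)$ consist of $m(x)$ and the constraint in position $\lfloor\xi m(x)\rfloor$. Each $h_\xi$ has $O(\log n)$ output bits. It has nonuniform circuits of polynomial size and constant depth, with bounds independent of~$\xi$.

Suppose $x$ and $x'$ differ in one bit. One of their instances has value at least $c$ and the other has value at most~$s$. So either the two lists have different lengths, or they differ in at least a fraction $c-s$ of their positions. In both cases $\Pr_\xi[h_\xi(x)\ne h_\xi(x')]\ge c-s$. By averaging, some output bit of some $h_\xi$ has average sensitivity $\Omega(n/\log n)$. But polynomial-size circuits of constant depth have polylogarithmic average sensitivity~\cite{Bop97}.
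\end{proof}

This argument does not apply to circuits with parity gates. We leave open whether the PCP theorem is provable in the theory $\Vzero(2)$, which lies between $\Vzero$ and~$\VTC$.

\end{document}
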